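\documentclass[11pt]{article}
\usepackage{a4,parskip,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{condition}{Condition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\done}{\hfill$\square$}

\begin{document}

\centerline{\bf A pivotal transform for the high-dimensional binary response model}
\vskip .1in
\centerline{Claude. Autonomous unpublished manuscript}

{\bf Abstract} We determine the minimax rate for sparse logistic regression, probit regression and one-bit compressed sensing at every noise level $\sigma^*\in[0,1]$. With $n$ observations, $p$ variables and sparsity $s$, the rate is $\sqrt{\sigma^*k/n}+k/n$, where $k=s\log(ep/s)$. It is attained in polynomial time, without logarithmic loss, for every isotropic log-concave design. The estimator raises the empirical risk to the power $3/2$ before adding an $\ell_1$-penalty, which frees the tuning parameter from $\sigma^*$. For noiseless observations we also show that the linear program of Plan and Vershynin has the optimal rate.

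{\it MSC2020 Subject Classification} 62J07, 62J12, 62C20

{\it Keywords and Phrases} binary response, log-concave design, logistic regression, minimax rate, one-bit compressed sensing, pivotal transform, sparsity

\section{Introduction}

We consider the sparse linear model when only the sign of the response is recorded:
\begin{equation}\label{model}
y_i={\rm sign}(x_i\beta^*+\sigma^*\xi_i),\qquad i=1,\ldots,n .
\end{equation}
The row vectors $x_i\in\R^p$ are i.i.d., and so are the noise variables $\xi_i$, which are independent of them. The vector $\beta^*$ has at most $s$ non-zero entries and is normalized by $\|\beta^*\|_2=1$. The noise level $\sigma^*\in[0,1]$ is unknown. Logistic noise gives logistic regression with coefficient vector $\beta^*/\sigma^*$, and Gaussian noise gives probit regression. The case $\sigma^*=0$ is one-bit compressed sensing, or the learning of a sparse halfspace.

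We have three goals. The first is to find the minimax error for $\beta^*$, up to constants, as a function of $n$, $p$, $s$ and $\sigma^*$. The second is to reach it in polynomial time without knowing $\sigma^*$. The third is to do so without assuming a Gaussian design. The answer will be
$$\Delta_n:=\sqrt{\sigma^*k\over n}+{k\over n},\qquad k:=s\log(ep/s).$$

The standard theory of the Lasso for generalized linear models (van de Geer (2008)) does not show an error that decreases with the noise level. For Gaussian design, convex programs have been analysed in Plan and Vershynin (2013a, 2013b), Plan et al.\ (2017) and Chinot et al.\ (2022). Their error bounds decay as $n^{-1/5}$, $n^{-1/4}$, $n^{-1/2}$ and $n^{-1/3}$ respectively, up to logarithms. For the maximum $\ell_1$-margin classifier the exponent $1/3$ cannot be improved (Stojanovic et al.\ (2024)). Without noise, an exhaustive search gives the exponent $1$ (Jacques et al.\ (2013)), and so does iterative hard thresholding (Friedlander et al.\ (2022), Matsumoto and Mazumdar (2024), Chen and Yuan (2024)). The role of $\sigma^*$ in the non-sparse model was clarified by Kuchelmeister and van de Geer (2024), Hsu and Mazumdar (2024) and Chardon et al.\ (2024).

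The closest result we know is in Matsumoto and Mazumdar (2025). For Gaussian design and given $s$, it shows that iterative hard thresholding attains $\Delta_n$ up to logarithmic factors. For log-concave design, Balcan and Long (2013) obtained the rate $p/n$ in the noiseless non-sparse case. The sparse algorithms of Awasthi et al.\ (2016) and Zhang et al.\ (2020) treat other noise models and carry further logarithmic factors. To our knowledge, no polynomial-time method was known to attain $\Delta_n$ itself, even for Gaussian design.

Our method comes from van de Geer, Sardy and van Cutsem (2025). They observe the response itself, put the penalty on $\beta$ rather than on $\beta/\sigma$, and apply a transform $\phi$ to the empirical risk so that the right tuning parameter no longer involves $\sigma^*$. Their transform is $\phi=\exp$, and it extends the square root Lasso of Belloni et al.\ (2011). Sardy et al.\ (2026) use pivotal criteria to calibrate the threshold under the null model. We apply the idea to (\ref{model}), where a different transform is needed.

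Let $F$ be the distribution function of the noise, which we take to be symmetric, and put
$$l(z):=\int_z^\infty F(-w)\,dw,\qquad R_n(\beta,\sigma):={1\over n}\sum_{i=1}^n l\Big({y_ix_i\beta\over\sigma}\Big).$$
This is the matching loss of Auer et al.\ (1996). For logistic noise, $l(z)=\log(1+e^{-z})$ is the minus-log-likelihood.

To find the transform, note that only a fraction of order $\sigma^*$ of the observations lies close enough to the hyperplane $x\beta^*=0$ to matter. So at the true parameter $R_n$ is of order $\sigma^*$, and its gradient in $\beta$ has sup-norm of order $\sqrt{\log p/(n\sigma^*)}$. The noise level cancels in the gradient of $\phi(R_n)$ if $\phi'(R)$ is proportional to $\sqrt R$. We therefore define the ``$3/2$-Lasso''
\begin{equation}\label{estimator}
(\hat\beta,\hat\sigma):=\arg\min\Big\{R_n(\beta,\sigma)^{3/2}+\lambda\|\beta\|_1:\ {1\over n}\sum_{i=1}^ny_ix_i\beta=1,\ \sigma\in{\cal G}\Big\}.
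\end{equation}
The linear constraint is the normalization of Plan and Vershynin (2013a). The set ${\cal G}$ consists of the integer powers of $1+n^{-2}$ in $[n^{-2},n]$. For each of these $O(n^2\log n)$ values the problem is convex in $\beta$. We allow an error $n^{-2}$ in the value of the minimum, so the estimator can be computed in polynomial time. We report
$$\tilde\beta:=\hat\beta/\|\hat\beta\|_2,\qquad\tilde\sigma:=\hat\sigma/\|\hat\beta\|_2 .$$

\subsection{Organization of the paper}

Section \ref{main} contains the conditions and the upper bound, and Section \ref{lower} the matching lower bound. Section \ref{noiseless} is about the noiseless case. Examples, including an unknown noise distribution, are in Section \ref{examples}. The upper bound is proved in Section \ref{proof} and the remaining statements in Section \ref{further}.

\subsection{Some notation}

We write $(x,y)$ for a generic observation, $P_n$ for the average over the sample and $P$ for the corresponding expectation. Throughout, $p\ge2$ and $1\le s\le p$. We put $t:=x\beta^*$ and fix a set $S$ of size $s$ containing the support of $\beta^*$. For $b\in\R^p$, let
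$$b_\parallel:=b^T\beta^*,\qquad b_\perp:=b-b_\parallel\beta^*,\qquad T(b):={1\over\sqrt s}\sum_{j\notin S}|b_j|,$$
and $\|b\|_\diamond:=\max\{\|b\|_2,\|b\|_1/\sqrt s\}$. Then $\|b\|_\diamond\le\|b\|_2+T(b)$ and $T(b_\perp)=T(b)$. We also use $m(u):=\min\{u,u^2\}$ for $u\ge0$.

The letters $c$ and $C$ denote positive constants that depend only on the constant $K\ge1$ in the conditions below. Those without a subscript may change from line to line.

\section{Main result}\label{main}

We use three conditions. The first is of the type used by Diakonikolas et al.\ (2020).

\begin{condition}\label{design}
For all orthonormal $u,w\in\R^p$, the pair $(xu,xw)$ has a density $q$ such that $q(z)\le Ke^{-\|z\|_2/K}$ for all $z$, and $q(z)\ge1/K$ for $\|z\|_2\le1/K$.
\end{condition}

It holds with a universal $K$ for all isotropic log-concave designs, see Subsection \ref{logconcave}.

\begin{condition}\label{noise}
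The distribution $F$ has a symmetric density $f\le K$, with $f\ge1/K$ on $[-1/K,1/K]$. Moreover, $F(-w)\le Ke^{-w/K}$ for $w\ge0$.
\end{condition}

The logistic and the normal distribution are examples. The last condition lists what we need from the model.

\begin{condition}\label{link}
The response takes the values $\pm1$, and $\beta^*$ is a unit vector with at most $s$ non-zero entries. Either $\sigma^*=0$ and $y={\rm sign}(t)$, or $0<\sigma^*\le K$ and
$$\PP(yt<0\mid x)\le\min\{1/2,\ Ke^{-|t|/(K\sigma^*)}\},\qquad\E\big[\{y+1-2F(t/\sigma^*)\}\,x\big]=0 .$$
\end{condition}

Under Condition \ref{noise}, model (\ref{model}) satisfies Condition \ref{link}, because $\E(y|x)=2F(t/\sigma^*)-1$. The more general form is used in Subsection \ref{misspecified}.

\begin{theorem}\label{upper}
Assume Conditions \ref{design}, \ref{noise} and \ref{link}. There are constants $A$, $C$ and $c$, depending only on $K$, with the following property. If
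$$\lambda\ge A\sqrt{\log(ep/s)/n}\qquad{\it and}\qquad s\lambda^2\le c,$$
then with probability at least $1-C\exp[-cns\lambda^2]$,
$$\|\tilde\beta-\beta^*\|_2\le C\big(\lambda\sqrt{\sigma^*s}+\lambda^2s\big).$$
If $\sigma^*\ge Cs\lambda^2$, then on the same event $|\tilde\sigma-\sigma^*|\le C\lambda\sqrt{\sigma^*s}$.
\end{theorem}

\begin{remark}\rm
With $\lambda$ a large multiple of $\sqrt{\log(ep/s)/n}$, the error is at most $C\Delta_n$. The choice $\lambda=A\sqrt{\log(ep)/n}$ involves neither $s$ nor $\sigma^*$. It replaces $k$ by $s\log(ep)$, which is of the same order when, for instance, $s\le p^{0.99}$.
\end{remark}

\begin{remark}\rm
We do not optimize the constants, so we make no claim about the detection edge. The model has no intercept, and $\beta^*$ is exactly sparse.
\end{remark}

For prediction the noise level drops out of the rate. Let ${\rm err}(\beta):=\PP(yx\beta\le0)$.

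\begin{corollary}\label{classification}
In model (\ref{model}), on the event of Theorem \ref{upper},
$${\rm err}(\tilde\beta)-{\rm err}(\beta^*)\le Cs\lambda^2 .$$
\end{corollary}

\section{A matching lower bound}\label{lower}

\begin{theorem}\label{lowerthm}
Consider model (\ref{model}) with standard logistic or standard normal noise and any design satisfying Condition \ref{design}. Let $s\ge2$, $k\le n$ and $0\le\sigma^*\le1$. For every estimator $\check\beta$, which may use $s$ and $\sigma^*$, there is an $s$-sparse unit vector $\beta^*$ such that
$$\PP\big(\|\check\beta-\beta^*\|_2\ge c\Delta_n\big)\ge1/4 .$$
\end{theorem}

So for $n\ge Ck$ the minimax rate is $\Delta_n$, design by design and for all $\sigma^*\in[0,1]$.

\section{The noiseless case}\label{noiseless}

When $\sigma^*=0$ is known, one may require the risk in (\ref{estimator}) to vanish in the limit $\sigma\downarrow0$. After closing the constraint set, this gives the linear program of Plan and Vershynin (2013a):
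\begin{equation}\label{LP}
\hat\beta_{\rm LP}\in\arg\min\{\|\beta\|_1:\ y_ix_i\beta\ge0\ {\rm for\ all}\ i,\ P_n(yx\beta)=1\}.
\end{equation}
It has no tuning parameter. Put $\tilde\beta_{\rm LP}:=\hat\beta_{\rm LP}/\|\hat\beta_{\rm LP}\|_2$.

\begin{theorem}\label{LPthm}
Assume Condition \ref{design}. Let $y_i={\rm sign}(x_i\beta^*)$, $s\le n$ and $\eps\le c$.

(a) Let $n\eps\ge k$. For each $s$-sparse unit vector $\beta^*$, we have $\|\tilde\beta_{\rm LP}-\beta^*\|_2\le C\eps$ with probability at least $1-Ce^{-n\eps}$.

(b) Let $n\eps\ge k+s\log(en/s)$. With probability at least $1-Ce^{-n\eps}$, the same bound holds for all $s$-sparse unit vectors simultaneously.
\end{theorem}

Part (a) is optimal by Theorem \ref{lowerthm}. Part (b) matches the bound of Jacques et al.\ (2013) for exhaustive search under Gaussian design. For exactly sparse vectors it improves the exponent $1/5$ of Plan and Vershynin (2013a) to $1$. Their theorem also covers approximately sparse vectors, and ours does not.

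\section{Examples}\label{examples}

\subsection{Log-concave design}\label{logconcave}

Let $x$ be isotropic and log-concave. Its two-dimensional marginal densities $q$ are then isotropic and log-concave as well. By Theorem 5.14 of Lov\'asz and Vempala (2007), $q$ is bounded above by a universal constant, and bounded below by one on the disc of radius $1/9$.

If $q(z)\ge q(0)/e$, then $q$ is bounded below on the convex hull of that disc and $z$. Since $q$ integrates to one, $\|z\|_2$ is then bounded by a universal constant. Beyond this radius, log-concavity gives exponential decay. Hence Condition \ref{design} holds. By a linear change of variables, it also holds for centered log-concave designs whose covariance eigenvalues lie in a fixed interval $[1/K_0,K_0]$. The covariance matrix need not be known.

\subsection{Gaussian design and unknown noise distribution}\label{misspecified}

Let $x$ be centered Gaussian with such a covariance matrix. Suppose the data follow (\ref{model}) with noise level $\sigma_0\in(0,1]$ and an unknown noise distribution $F_0$ satisfying Condition \ref{noise}. We compute (\ref{estimator}) with the logistic $F$.

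As in Brillinger (1982), we use that $\E(x|t)$ is linear in $t$. The moment equation in Condition \ref{link} then reduces to
$$G_F(\sigma^*)=G_{F_0}(\sigma_0),\qquad G_F(\sigma):=\E\big[|t|F(-|t|/\sigma)\big].$$
The function $G_F$ is continuous and increases from $0$ to $\E|t|/2$. Condition \ref{noise} gives $G_F(\sigma)\ge\E|t|/2-C/\sigma$ and $G_{F_0}(\sigma_0)\le\E|t|/2-c$. So there is a solution $\sigma^*\le C$. On bounded intervals both functions are of exact order $\sigma^2$, whence $c\sigma_0\le\sigma^*\le C\sigma_0$. Condition \ref{link} therefore holds with a larger $K$. The bound for $\tilde\beta$ in Theorem \ref{upper} is thus valid with $\sigma_0$ in place of $\sigma^*$, although neither the level nor the shape of the noise is known.

\section{Proof of Theorem \ref{upper}}\label{proof}

In this section we assume the three conditions, and $\eps$ is a number with $k/n\le\eps\le c$. In particular $n\eps\ge1$. The constants in the lemmas do not depend on $\lambda$ or $A$.

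The loss is convex, non-negative and non-increasing. It satisfies
\begin{equation}\label{loss}
l'(z)=-F(-z),\qquad l''=f\ \ {\rm a.e.},\qquad l(-z)=l(z)+z .
\end{equation}
Furthermore, $l(z)\le Ce^{-z/K}$ for $z\ge0$, and $l(z)\ge c$ for $z\le1/(2K)$.

\subsection{The empirical process}

For $0<\tau\le K$, define the row vector $U_\tau$ by $U_\tau b:=xb_\perp+b_\parallel t/\tau$.

\begin{lemma}\label{moments}
For unit vectors $b$ and integers $j\ge0$,
$$\E\Big[e^{-|t|/(K\tau)}\big(|U_\tau b|^j+|xb|^j\big)\Big]\le\tau\,j!\,C^{j+1}.$$
\end{lemma}

{\bf Proof.} Choose a unit vector $w$ orthogonal to $\beta^*$ such that $b$ is in the span of $\beta^*$ and $w$. Both $|U_\tau b|$ and $|xb|/K$ are at most $|t|/\tau+|xw|$. By Condition \ref{design},
$$\E\Big[e^{-|t|/(K\tau)}\Big({|t|\over\tau}+|xw|\Big)^j\Big]\le K\tau\int_{\R^2}e^{-\|z\|_1/K}\|z\|_1^j\,dz=4K^{j+3}(j+1)!\,\tau .$$
\done

\begin{lemma}\label{process}
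Let a row vector $U$, a weight $W\in[0,1]$ and a function $\psi:\R\to\R$ be determined by $(x,y)$. Suppose that $\psi$ is $W$-Lipschitz with $\psi(0)=0$, and that
$$\E\big[W|Ub|^j\big]\le\tau\,j!\,L^j\qquad{\it for\ all\ unit\ vectors}\ b\ {\it and\ all}\ j\ge2 .$$
Let $k/n\le\eta\le\tau$ and $\varrho>0$. Then with probability at least $1-e^{-n\eta}$,
$$Z:=\sup_{\|b\|_\diamond\le\varrho}|(P_n-P)\psi(Ub)|\le192\,L\varrho\sqrt{\tau\eta}.$$
\end{lemma}

{\bf Proof.} The unit ball of $\|\cdot\|_\diamond$ lies in twice the convex hull of the $s$-sparse unit vectors (Plan and Vershynin (2013a), Lemma 3.1). Take a $1/2$-net of the sphere on each support. The ball then lies in $4\,{\rm conv}({\cal N})$, for a symmetric set ${\cal N}$ of at most $2{p\choose s}5^s\le e^{4k}$ unit vectors.

Let $e_1,\ldots,e_n$ be independent random signs. The contraction theorem (Ledoux and Talagrand (1991), Theorem 4.12) says that
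$$\E\, G\Big({1\over2}\sup_{u\in{\cal U}}\Big|\sum_ie_i\varphi_i(u_i)\Big|\Big)\le\E\, G\Big(\sup_{u\in{\cal U}}\Big|\sum_ie_iu_i\Big|\Big)$$
for bounded ${\cal U}\subset\R^n$, convex increasing $G$, and $1$-Lipschitz $\varphi_i$ vanishing at zero. We symmetrize and apply it given the data, with $u_i=W_iU_ib$. For $\nu>0$ this yields
$$\E e^{\nu nZ}\le\sum_{b\in{\cal N}}\big(\E\exp[16\nu\varrho\,e_1W_1U_1b]\big)^n .$$
Choose $\nu$ such that $\theta:=16\nu\varrho L={1\over2}\sqrt{\eta/\tau}$. Each expectation on the right is at most $1+\tau\sum_{j\ge2}\theta^j\le1+\eta/2$. Hence $\E e^{\nu nZ}\le e^{5n\eta}$, and $\PP(\nu Z>6\eta)\le e^{-n\eta}$. \done

\subsection{The normalization and the size of the risk}

Put $a:=P_n(yt)$.

\begin{lemma}\label{size}
(a) With probability at least $1-2e^{-n\eps}$, we have $c_0\le a\le1/c_0$,
$$P_n|xb|\le C(\|b\|_2+\sqrt\eps\,\|b\|_\diamond)\quad{\it for\ all}\ b,$$
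and $c_0\le P_n|xb|\le1/c_0$ for all $s$-sparse unit vectors $b$.

(b) Fix $\bar\sigma\in[\max\{\sigma^*,\eps\},K]$. With probability at least $1-2e^{-cn\eps}$, we have $c\bar\sigma\le R_n(\beta^*,\bar\sigma)\le C\bar\sigma$.
\end{lemma}

{\bf Proof.} (a) Condition \ref{design} gives $c\le\E|xb|\le C$ and $\E|xb|^j\le j!\,C^j$ for unit vectors $b$. If $\sigma^*>0$, Condition \ref{link} gives
$$\E(yt)=\E\big[|t|\{2F(|t|/\sigma^*)-1\}\big]\ge c .$$
If $\sigma^*=0$, then $\E(yt)=\E|t|\ge c$. Now apply Lemma \ref{process} with $U=x$, $W=\tau=\varrho=1$ and $\eta=\eps$, once to $\psi(z)=|z|$ and once to $\psi(z)=yz$. Use homogeneity and the fact that $\eps$ is small.

(b) By (\ref{loss}),
$$V:=l(yt/\bar\sigma)\le Ce^{-|t|/(K\bar\sigma)}+(|t|/\bar\sigma)\,1\{yt<0\}.$$
Condition \ref{link} and Lemma \ref{moments} give $\E V^j\le\bar\sigma\,j!\,C^j$ for $j\ge1$. So $\E e^{V/(2C)}\le1+\bar\sigma$, and $\PP(P_nV>4C\bar\sigma)\le e^{-n\bar\sigma}$. On the other hand, $V\ge c$ on the event $|t|\le\bar\sigma/(2K^2)$, which has probability at least $c\bar\sigma$. The lower bound follows from Chernoff's bound for the binomial distribution. \done

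The normalization keeps the error from pointing along $\beta^*$. Indeed, let $P_n(yxv)=0$. Then $a|v_\parallel|\le P_n|xv_\perp|$, so that on the event in part (a),
\begin{equation}\label{anchor}
\|v\|_2\le C\big(\|v_\perp\|_2+\sqrt\eps\,T(v)\big).
\end{equation}
As $\eps$ is small, there is a constant $\kappa\in(0,1/2]$, depending only on $K$, for which
\begin{equation}\label{transversal}
P_n(yxv)=0\ \ {\rm and}\ \ T(v)\le2\|v\|_2\quad\Longrightarrow\quad\|v_\perp\|_2\ge2\kappa\|v\|_2 .
\end{equation}

\subsection{Sign changes}

The next two lemmas bound the risk from below whatever the value of $\sigma$. They look at a thin slab along the true hyperplane, a device familiar from Balcan and Long (2013). Put $\gamma:=\kappa/(28K)$.

\begin{lemma}\label{slab}
There are constants $c_1,c_2$ with the following property. Let $0<r\le1$ and $c_1r\ge k/n$. With probability at least $1-e^{-c_1nr}$, all unit vectors $b$ with $\|b\|_\diamond\le3$ and $\|b_\perp\|_2\ge\kappa$ satisfy
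$$P_n1\{y=1,\ \gamma r\le t\le2\gamma r,\ xb\le-4\gamma\}\ge c_2r .$$
\end{lemma}

{\bf Proof.} Let $W:=1\{y=1,\ \gamma r\le t\le2\gamma r\}$ and $\psi(z):=W\min\{(-z-4\gamma)_+,1\}$. Then $\psi(xb)$ is at most the indicator in the statement.

Put $w:=b_\perp/\|b_\perp\|_2$. If $W=1$ and $-1/(2K)\le xw\le-1/(4K)$, then $xb\le2\gamma-\kappa/(4K)=-5\gamma$, and so $\psi(xb)\ge\gamma$. By Conditions \ref{design} and \ref{link}, this happens with probability at least $\gamma r/(8K^2)$. Thus $P\psi(xb)\ge2c_2r$, with $c_2:=\gamma^2/(16K^2)$.

Since $W\le e\cdot e^{-|t|/(Kr)}$, Lemma \ref{moments} allows us to use Lemma \ref{process} with $U=x$, $\tau=r$, $\eta=c_1r$ and $\varrho=3$. The deviation is at most $C\sqrt{c_1}\,r$, which is below $c_2r$ for small $c_1$. \done

\begin{lemma}\label{signs}
With probability at least $1-4e^{-n\eps}$, the following holds for all $h$ with $P_n(yxh)=0$, $T(h)\le2\|h\|_2$ and $\|h\|_2\ge C_1\eps$:
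$$P_n1\{yx(\beta^*+h)<0\}\ge c\min\{\|h\|_2,1\}.$$
Consequently, $R_n(\beta^*+h,\sigma)\ge c_3\min\{\|h\|_2,1\}$ for all $\sigma>0$.
\end{lemma}

{\bf Proof.} Use Lemma \ref{size}(a), and Lemma \ref{slab} for all $r\in\{1,1/2,1/4,\ldots\}$ with $r\ge\eps/c_1$. The latter fails with probability at most $\sum_{j\ge0}\exp[-2^jn\eps]\le2e^{-n\eps}$.

Take $C_1:=2/c_1$, and let $r$ be the largest of these values not exceeding $\|h\|_2$. Then $r\ge\min\{\|h\|_2,1\}/2$. By (\ref{transversal}), Lemma \ref{slab} applies to $b=h/\|h\|_2$. Each observation counted there has $y=1$ and $x(\beta^*+h)\le2\gamma r-4\gamma\|h\|_2<0$. It contributes at least $l(0)$ to the loss. \done

\subsection{Excess risk}

We now assume $\sigma^*\ge\eps$, and use the parametrization of van de Geer, Sardy and van Cutsem (2025):
$$v:={\beta-\beta^*\over\sigma},\qquad d:={\sigma^*\over\sigma},\qquad D:=\|v\|_2+|d-1| .$$

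\begin{lemma}\label{excess}
With probability at least $1-4e^{-n\eps}$, for all $\sigma>0$ and all $\beta$ with $P_n(yxv)=0$,
$$R_n(\beta,\sigma)-R_n(\beta^*,\sigma^*)\ge c_4\,\sigma^*m(D)-C_2\sqrt{\sigma^*\eps}\,\big(D+T(v)\big).$$
\end{lemma}

{\bf Proof.} Write $U:=U_{\sigma^*}$, $z:=yt/\sigma^*$ and $b:=v_\perp+(d-1+\sigma^*v_\parallel)\beta^*$. Then $yx\beta/\sigma=z+yUb$. We first show that for all $b\in\R^p$,
\begin{equation}\label{global}
P_n\{l(z+yUb)-l(z)\}\ge c\,\sigma^*m(\|b\|_2)-C\sqrt{\sigma^*\eps}\,\|b\|_\diamond .
\end{equation}

{\it The linear term} is $P_n\{l'(z)yUb\}$. Its mean is zero, by Condition \ref{link} and the identity $2yF(-z)=y+1-2F(t/\sigma^*)$. The weight $W:=F(-z)$ satisfies $\E(W|x)\le2Ke^{-|t|/(K\sigma^*)}$. So Lemmas \ref{moments} and \ref{process}, with $\tau=\sigma^*$ and $\eta=\eps$, bound the absolute value of the linear term by $C\sqrt{\sigma^*\eps}\,\|b\|_\diamond$.

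{\it The remainder} is non-negative for every observation, by convexity. Let $I:=1\{|t|\le\sigma^*/(2K^2)\}$. If $I=1$, then $l''\ge1/K$ within distance $1/(2K)$ of $z$. Hence the remainder is at least $c\,P_n\{I\,m(|Ub|)\}$. We bound this by a small-ball argument (Mendelson (2015)).

Let $g:=1/(8K^2)$. For a unit vector $b$, choose $w$ as in the proof of Lemma \ref{moments}. Then $Ub$ is the inner product of $(t/\sigma^*,xw)$ with a unit vector of $\R^2$. This pair has density at least $\sigma^*/K$ on the disc of radius $4g$, and $I=1$ there. Therefore $\PP(I=1,\,|Ub|\ge2g)\ge c\sigma^*$.

Apply Lemma \ref{process} to $\psi(u):=I\min\{(|u|-g)_+,1\}$, with $W=I$, $\tau=\sigma^*$, $\eta=\eps$, and $\varrho$ a small constant times $\sqrt{\sigma^*/\eps}$. It shows that
$$P_n1\{I=1,\ |Ub|\ge g\|b\|_2\}\ge c\sigma^*\qquad{\rm whenever}\ \|b\|_\diamond\le\varrho\|b\|_2 .$$
For these $b$ the remainder is at least $c\sigma^*m(\|b\|_2)$. For all other $b$,
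$$\sigma^*m(\|b\|_2)\le\sigma^*\|b\|_\diamond/\varrho\le C\sqrt{\sigma^*\eps}\,\|b\|_\diamond ,$$
and it is enough that the remainder is non-negative. This proves (\ref{global}).

We return to $(v,d)$. We have $T(b)=T(v)$ and $\|b\|_2\le CD$, so $\|b\|_\diamond\le CD+T(v)$. Conversely, (\ref{anchor}) and $|d-1|\le\|b\|_2+K\|v\|_2$ give $D\le C(\|b\|_2+\sqrt\eps\,T(v))$. Hence
$$m(D)\le C\,m(\|b\|_2)+C\sqrt\eps\,T(v).$$
Insert these bounds in (\ref{global}) and use $\sigma^*\le\sqrt{K\sigma^*}$. \done

\subsection{A basic inequality}

Define $\eps$ by $\lambda\sqrt s=A\sqrt\eps$, so that $\eps\ge k/n$. We will choose $A$ large, then a constant $B\ge1$ large in terms of $A$, and finally require $\eps$ to be small in terms of both. In particular $B\eps\le1$. Set
$$\bar\sigma:=\max\{\sigma^*,B\eps\},\qquad\bar R:=R_n(\beta^*,\bar\sigma).$$
We work on the events of Lemmas \ref{size} and \ref{signs}, and, if $\sigma^*\ge B\eps$, of Lemma \ref{excess}. Their intersection has probability at least $1-Ce^{-cn\eps}$.

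Rescale the estimator by putting
$$\beta:=a\hat\beta,\quad\sigma:=a\hat\sigma,\quad h:=\beta-\beta^*,\quad R:=R_n(\beta,\sigma)=R_n(\hat\beta,\hat\sigma).$$
Then $P_n(yxh)=0$. Let $\mu:=A/a$, which lies between $c_0A$ and $A/c_0$, and let $r:=\min\{\|h\|_2,1\}$.

\begin{lemma}\label{basic}
We have
\begin{eqnarray}
R^{3/2}-\bar R^{3/2}&\le&\mu\sqrt\eps\,\big(\|h\|_2-T(h)\big)+\eps^{3/2},\label{B1}\\
R^{3/2}-\bar R^{3/2}&\le&\mu\sqrt\eps\,r+\eps^{3/2}.\label{B2}
\end{eqnarray}
\end{lemma}

{\bf Proof.} The vector $\beta^*/a$ is feasible in (\ref{estimator}). Since $n\ge1/\eps$ is large and $c/n\le\bar\sigma/a\le C$, there is a $\sigma'\in{\cal G}$ with $\sigma'\le\bar\sigma/a\le(1+n^{-2})\sigma'$. By (\ref{loss}), $l(\theta z)\le\theta l(z)$ for all $\theta\ge1$ and $z\in\R$. So $R_n(\beta^*/a,\sigma')\le(1+n^{-2})\bar R$. Comparing the criterion at the estimator and at this point gives
$$R^{3/2}-\bar R^{3/2}\le(\lambda/a)\big(\|\beta^*\|_1-\|\beta\|_1\big)+Cn^{-2}.$$
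Here $Cn^{-2}\le n^{-3/2}\le\eps^{3/2}$. Finally, $\|\beta^*\|_1-\|\beta\|_1$ is at most $\sqrt s\,(\|h\|_2-T(h))$, and also at most $\sqrt s$. \done

\subsection{Combining the preliminary results}

Since $\|\tilde\beta-\beta^*\|_2\le2\|h\|_2$, it suffices to bound $h$. We write $C'$ for constants that may also depend on $A$ and $B$.

\underline{Case 1: $\sigma^*<B\eps$.} Here $\bar R\le CB\eps$, so (\ref{B1}) gives $T(h)\le\|h\|_2+C'\eps$. Thus either $\|h\|_2\le C'\eps$, or Lemma \ref{signs} applies. In the second situation, (\ref{B2}) gives
$$(c_3r)^{3/2}\le\mu\sqrt\eps\,r+C'\eps^{3/2},$$
so that $r\le C'\eps$. For small $\eps$ this forces $r=\|h\|_2$. In both situations $\|h\|_2\le C'\eps$.

\underline{Case 2: $\sigma^*\ge B\eps$.} Now $\bar\sigma=\sigma^*$ and $c\sigma^*\le\bar R\le C\sigma^*$. Recall that $h=\sigma^*v/d$. Dropping $R^{3/2}$ from (\ref{B1}) and dividing by $\sigma$, we find
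\begin{equation}\label{tail}
T(v)\le\|v\|_2+{Cd\over\mu}\sqrt{\sigma^*\over\eps}.
\end{equation}

{\it We first show that $1/2\le d\le2$.} Suppose not. Then $D\ge1/2$, $m(D)\ge D/2$ and $d\le2D$. Lemma \ref{excess} and (\ref{tail}) give
$$R-\bar R\ge\sigma^*D\Big({c_4\over2}-{2C_2\over\sqrt B}-{C\over\mu}\Big)\ge{c_4\sigma^*\over8},$$
provided $A$ and $B$ are large. Hence $R\ge(1+c)\bar R$ and $R\ge cB\eps$. For large $B$ it follows that
$$R^{3/2}-\bar R^{3/2}-\eps^{3/2}\ge cR^{3/2}.$$
Then (\ref{B1}) gives $T(h)\le\|h\|_2$, and (\ref{B2}) gives
\begin{equation}\label{contra}
cR^{3/2}\le\mu\sqrt\eps\,r .
\end{equation}
In particular $r\ge cB^{3/2}\eps/\mu\ge C_1\eps$, if $B$ is large in terms of $A$. Lemma \ref{signs} now yields $r\le R/c_3$, and (\ref{contra}) becomes $R\le C\mu^2\eps$. This contradicts $R\ge cB\eps$ once $B$ is a large multiple of $A^2$.

{\it Next we use the pivotal property.} By convexity,
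$$R^{3/2}-\bar R^{3/2}\ge{3\over2}\,\bar R^{1/2}(R-\bar R).$$
The factor $\sigma^*/(d\bar R^{1/2})$ lies between two constant multiples of $\sqrt{\sigma^*}$. So (\ref{B1}) gives
$$R-\bar R\le\mu\sqrt{\sigma^*\eps}\,\big(C\|v\|_2-cT(v)\big)+C\eps .$$
The penalty now carries the same factor $\sqrt{\sigma^*\eps}$ as the stochastic term in Lemma \ref{excess}. Take $A$ so large that $c\mu\ge C_2$ and $\mu\ge1$. Then the terms in $T(v)$ can be dropped, and
$$m(D)\le C\mu\sqrt{\eps/\sigma^*}\,D+C\eps/\sigma^* .$$
Since $\eps/\sigma^*\le1/B$, this is impossible for $D\ge1$ when $B$ is a large multiple of $A^2$. So $m(D)=D^2$, and $D\le C'\sqrt{\eps/\sigma^*}$. Therefore
$$\|h\|_2+|\sigma-\sigma^*|=\sigma^*D/d\le C'\sqrt{\sigma^*\eps}.$$
For small $\eps$ we have $\|h\|_2\le1/2$, and so $\tilde\sigma=\sigma/\|\beta\|_2$ satisfies $|\tilde\sigma-\sigma^*|\le C'\sqrt{\sigma^*\eps}$.

The constants $A$ and $B$ depend only on $K$, and $\eps=s\lambda^2/A^2$. This proves Theorem \ref{upper}. \done

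\section{Further proofs}\label{further}

\subsection{Proof of Corollary \ref{classification}}

Let $\delta:=\|\tilde\beta-\beta^*\|_2$, which we may assume to be at most $1/2$. Choose a unit vector $w$ orthogonal to $\beta^*$ such that $\tilde\beta$ lies in the span of $\beta^*$ and $w$. If $x\tilde\beta$ and $t$ have different signs, then $|t|\le\delta(|t|+|xw|)$, and so $|t|\le2\delta|xw|$. With $1/0:=\infty$, Conditions \ref{design} and \ref{noise} give
$${\rm err}(\tilde\beta)-{\rm err}(\beta^*)\le\E\big[\min\{1,2K|t|/\sigma^*\}\,1\{|t|\le2\delta|xw|\}\big]\le C\min\{\delta,\delta^2/\sigma^*\}.$$
Use the first term of the minimum if $\sigma^*\le s\lambda^2$, and the second otherwise. \done

\subsection{Proof of Theorem \ref{lowerthm}}

By the Varshamov--Gilbert bounds (Massart (2007), Lemmas 4.7 and 4.10), there are $M\ge2$ unit vectors $\omega$, at mutual distance at least $c$, with $\log M\ge ck$, each of which is $(s-1)$-sparse and has first coordinate zero. Let $\beta_0$ be the first standard basis vector. For $0<\rho\le1$, put
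$$\beta_\omega:={\beta_0+\rho\omega\over\sqrt{1+\rho^2}},\qquad\sigma':=\sigma^*\sqrt{1+\rho^2},\qquad t_0:=x\beta_0 .$$
The vectors $\beta_\omega$ are at mutual distance at least $c\rho$. Let $P_\omega$ be the law of $(x,y)$ under $\beta_\omega$. We construct a law $Q$, with the same design distribution and not depending on $\omega$, such that
\begin{equation}\label{KL}
{\rm KL}(P_\omega\|Q)\le C\min\{\rho,\rho^2/\sigma^*\}.
\end{equation}

If $\rho\ge\sigma^*$, take $Q(y|x):=(1+e^{-yt_0/\rho})^{-1}$. The divergence is at most the cross-entropy. The event $yt_0<0$ implies $|t_0|\le\rho|x\omega|+\sigma'|\xi|$. Hence, by Condition \ref{design},
$${\rm KL}(P_\omega\|Q)\le\E e^{-|t_0|/\rho}+\E\Big[{|t_0|\over\rho}\,1\{|t_0|\le\rho|x\omega|+\sigma'|\xi|\}\Big]\le C\rho .$$

If $\rho<\sigma^*$, take $Q(y|x):=F(yz)$ with $z:=t_0/\sigma'$. Then $P_\omega(y|x)=F(y(z+w))$, with $w:=\rho\,x\omega/\sigma'$. For both noise distributions, $\ell:=-\log F$ satisfies $0\le\ell''\le1$, and $\ell''(u)+F(-u)\le Ce^{-u}$ for $u\ge0$. Expand $\ell(yz)$ around $y(z+w)$. The first-order term has conditional mean zero. If $|z|\ge2|w|$, all points between $z$ and $z+w$ have the sign of $z$ and modulus at least $|z|/2$. So the conditional divergence given $x$ is at most
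$$Cw^2\big(e^{-|z|/2}+1\{|z|\le2|w|\}\big).$$
Integrating first over $t_0$ and then over $x\omega$ gives the bound $C\rho^2/\sigma^*$. This proves (\ref{KL}).

Suppose that under every $P_\omega^n$, an estimator is within less than half the minimal distance of $\beta_\omega$ with probability at least $3/4$. These $M$ events are disjoint, so their average probability under $Q^n$ is at most $1/M$. By convexity and data processing, $n\max_\omega{\rm KL}(P_\omega\|Q)$ is at least the divergence between the Bernoulli laws with means $3/4$ and $1/M$. That divergence is at least $c\log M\ge ck$. This contradicts (\ref{KL}) when $\rho$ is a small constant times $\max\{\sqrt{\sigma^*k/n},k/n\}$. \done

\subsection{Proof of Theorem \ref{LPthm}}

We work on the event where the bounds for $P_n|xb|$ in Lemma \ref{size}(a) hold. This event does not involve $\beta^*$. On it, $a=P_n|x\beta^*|\in[c_0,1/c_0]$, and (\ref{transversal}) holds, for every $s$-sparse unit vector $\beta^*$.

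Put $h:=a\hat\beta_{\rm LP}-\beta^*$. Since $\beta^*/a$ is feasible in (\ref{LP}), we have $\|\beta^*+h\|_1\le\|\beta^*\|_1$. Hence $T(h)\le\|h\|_2$. Moreover, $P_n(yxh)=0$ and $y_ix_i(\beta^*+h)\ge0$ for all $i$.

(a) By Lemma \ref{signs}, these three properties imply $\|h\|_2<C_1\eps$.

(b) Let $r:=C_3\eps\le1$ and $\zeta:=c_5r^2$, where $C_3\ge1$. Choose $c_5$ so small that $2\zeta\le\kappa$ and $c_5<c_0c_2\gamma$. On each support of size $s$, take a $\zeta$-net of the unit sphere. As $r\ge s/n$, the logarithm of the total number of net points is at most
$$k+s\log(3/\zeta)\le Cn\eps ,$$
with $C$ not depending on $C_3$. Apply Lemma \ref{slab} to the noiseless model at each net point. For large $C_3$, its conclusion holds at all of them with probability at least $1-e^{-n\eps}$.

Suppose now that $\|h\|_2\ge r$ for some $\beta^*$. Let $\beta'$ be a net point supported in $S$ with $\|\beta^*-\beta'\|_2\le\zeta$, and let $b:=h/\|h\|_2$. By (\ref{transversal}), the component of $b$ orthogonal to $\beta'$ has norm at least $2\kappa-2\zeta\ge\kappa$. So at least $c_2rn$ observations satisfy
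$$\gamma r\le x_i\beta'\le2\gamma r\qquad{\rm and}\qquad x_ih\le-4\gamma r .$$
By Markov's inequality, the number of observations with $|x_i(\beta^*-\beta')|\ge\gamma r$ is at most $n\zeta/(c_0\gamma r)<c_2rn$. Some observation therefore has $0<x_i\beta^*<3\gamma r$ and $x_ih\le-4\gamma r$. For it, $y_i=1$ and $x_i(\beta^*+h)<0$, which is a contradiction. Thus $\|h\|_2<C_3\eps$.

In both parts, $\|\tilde\beta_{\rm LP}-\beta^*\|_2\le2\|h\|_2$. \done

\section*{References}
{\small

Auer, P., Herbster, M. and Warmuth, M.K. (1996). Exponentially many local minima for single neurons. {\it NIPS} 8.

Awasthi, P., Balcan, M.-F., Haghtalab, N. and Zhang, H. (2016). Learning and 1-bit compressed sensing under asymmetric noise. {\it COLT}.

Balcan, M.-F. and Long, P.M. (2013). Active and passive learning of linear separators under log-concave distributions. {\it COLT}.

Belloni, A., Chernozhukov, V. and Wang, L. (2011). Square-root Lasso: pivotal recovery of sparse signals via conic programming. {\it Biometrika} 98.

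Brillinger, D.R. (1982). A generalized linear model with ``Gaussian'' regressor variables. In {\it A Festschrift for Erich L. Lehmann}.

Chardon, H., Lerasle, M. and Mourtada, J. (2024). Finite-sample performance of the maximum likelihood estimator in logistic regression. arXiv:2411.02137.

Chen, J. and Yuan, M. (2024). Optimal quantized compressed sensing via projected gradient descent. arXiv:2407.04951.

Chinot, G., Kuchelmeister, F., L\"offler, M. and van de Geer, S. (2022). AdaBoost and robust one-bit compressed sensing. {\it Math. Stat. Learn.} 5.

Diakonikolas, I., Kontonis, V., Tzamos, C. and Zarifis, N. (2020). Learning halfspaces with Massart noise under structured distributions. {\it COLT}.

Friedlander, M.P., Jeong, H., Plan, Y. and Y{\i}lmaz, \"O. (2022). NBIHT: an efficient algorithm for 1-bit compressed sensing with optimal error decay rate. {\it IEEE Trans. Inform. Theory} 68.

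Hsu, D. and Mazumdar, A. (2024). On the sample complexity of parameter estimation in logistic regression with normal design. {\it COLT}.

Jacques, L., Laska, J.N., Boufounos, P.T. and Baraniuk, R.G. (2013). Robust 1-bit compressive sensing via binary stable embeddings of sparse vectors. {\it IEEE Trans. Inform. Theory} 59.

Kuchelmeister, F. and van de Geer, S. (2024). Finite sample rates for logistic regression with small noise or few samples. {\it SIAM J. Math. Data Sci.} 6.

Ledoux, M. and Talagrand, M. (1991). {\it Probability in Banach Spaces}. Springer.

Lov\'asz, L. and Vempala, S. (2007). The geometry of logconcave functions and sampling algorithms. {\it Random Structures Algorithms} 30.

Massart, P. (2007). {\it Concentration Inequalities and Model Selection}. Springer.

Matsumoto, N. and Mazumdar, A. (2024). Binary iterative hard thresholding converges with optimal number of measurements for 1-bit compressed sensing. {\it J. ACM} 71.

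Matsumoto, N. and Mazumdar, A. (2025). Learning sparse generalized linear models with binary outcomes via iterative hard thresholding. {\it COLT}.

Mendelson, S. (2015). Learning without concentration. {\it J. ACM} 62.

Plan, Y. and Vershynin, R. (2013a). One-bit compressed sensing by linear programming. {\it Comm. Pure Appl. Math.} 66.

Plan, Y. and Vershynin, R. (2013b). Robust 1-bit compressed sensing and sparse logistic regression: a convex programming approach. {\it IEEE Trans. Inform. Theory} 59.

Plan, Y., Vershynin, R. and Yudovina, E. (2017). High-dimensional estimation with geometric constraints. {\it Inf. Inference} 6.

Sardy, S., van Cutsem, M. and van de Geer, S. (2026). The pivotal information criterion. arXiv:2603.04172.

Stojanovic, S., Donhauser, K. and Yang, F. (2024). Tight bounds for maximum $\ell_1$-margin classifiers. {\it ALT}.

van de Geer, S. (2008). High-dimensional generalized linear models and the Lasso. {\it Ann. Statist.} 36.

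van de Geer, S., Sardy, S. and van Cutsem, M. (2025). A pivotal transform for the high-dimensional location-scale model. arXiv preprint, December 2025.

Zhang, C., Shen, J. and Awasthi, P. (2020). Efficient active learning of sparse halfspaces with arbitrary bounded noise. {\it NeurIPS} 33.
}

\end{document}
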